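\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\osc}{\operatorname{osc}}

\title[The spectrum of polynomial Fourier series]{A short proof of the lower bound for the spectrum of polynomial Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Few trigonometric series have been examined as closely as
\[
R(x)=\sum_{n=1}^\infty\frac{\sin(2\pi n^2x)}{n^2},
\]
which Weierstrass attributed to Riemann. G.H.~Hardy \cite{hardy} showed that it has no derivative at the irrationals, and J.~Gerver \cite{gerver} found rationals at which it has one. S.~Jaffard \cite{jaffard} computed its H\"older exponent everywhere and discovered that the level sets of this exponent have a continuum of Hausdorff dimensions. Later developments for quadratic frequencies can be found in \cite{seuubi} and \cite{benv}.

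Recall that the \emph{H\"older exponent} $\beta_f(x)$ of a continuous function $f$ is the supremum of the numbers $\gamma$ such that $f(x+t)$ differs by $O(|t|^\gamma)$ from a polynomial in $t$ of degree at most $\gamma$. For $\gamma<1$ this just means $f(x+t)-f(x)=O(|t|^\gamma)$. The \emph{spectrum of singularities} is
\[
d_f(\gamma)=\dim_H\{x\;:\;\beta_f(x)=\gamma\},
\]
and it is defined only when this set is nonempty.

Let $P\in\Z[X]$ have degree $k>1$, write $e(t)=e^{2\pi it}$, and consider
\[
F(x)=\sum_{n=1}^\infty\frac{e\big(P(n)x\big)}{n^\alpha}.
\]
Let $\nu_F$ be the largest multiplicity of a complex zero of $P'$, and put $\nu_0=\max(\nu_F,2)$. Our purpose is to give a short proof of the main theorem of F.~Chamizo and A.~Ubis \cite[Theorem~1.1]{chaubi}.

\begin{theorem}\label{main}
If $1+k/2<\alpha<k$ and $0\le\beta<1/(2k)$, then
\[
d_F\Big(\beta+\frac{\alpha-1}{k}\Big)\ge(\nu_0+2)\beta .
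\]
\end{theorem}

Throughout we abbreviate
\[
\rho=\frac{\alpha-1}{k},\qquad H=\rho+\beta,\qquad D=(\nu_0+2)\beta,
\]
so that $1/2<H<1$ and $D<1$.

The difficulty lies in the \emph{equality} $\beta_F(x)=H$. Points with $\beta_F(x)\le H$ arise from good rational approximations, as in the study of large Weyl sums \cite{bcs}. But for $k>2$ the known pointwise estimates do not exclude that $F$ oscillates more strongly at other scales. The proof in \cite{chaubi}, the only one we know, builds a Cantor set and prunes it by averaging over the fractions of one generation lying close to those of the previous generation. It needs enough well-spaced fractions, with a large main term, inside every interval of the construction. Obtaining them involves Poisson summation and stationary phase, a quantitative equidistribution theorem, Tur\'an's power sum method, and the arithmetic of the curves $P(x)-P(y)=r$ over finite fields.

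We use none of these tools, and we construct no Cantor set. We define a class of \emph{thin} sets, closed under finite unions, and prove that
\begin{enumerate}
\item[(a)] every set of dimension less than $D$ is thin;
\item[(b)] the set $\{x:\beta_F(x)<H\}$ is thin;
\item[(c)] the set $\{x:\beta_F(x)\le H\}$ is not thin.
\end{enumerate}
The theorem follows at once. Statements (a) and (b) are second moment estimates for a single generation of fractions. For (c) we only have to find \emph{one} point. Moreover, we need not know where the fractions with a large exponential sum are, because they can be translated by a rational number at the cost of a constant factor in the sum.

Two classical theorems are quoted, both of which also underlie the original proof. The first is Weil's bound \cite{weil}: if $p>k$ is prime and $G\in\F_p[X]$ has degree $k$, then $\big|\sum_{n=1}^pe(G(n)/p)\big|\le(k-1)\sqrt p$. The second is the prime ideal theorem \cite{landau}, in the following form: the number of primes up to $x$ that split completely in a given Galois extension of $\Q$ of degree $d$ is asymptotic to $x/(d\log x)$.

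Several ideas are borrowed. From \cite{chaubi} we take the choice of the denominators, the reasons why they give large sums, and the use of mean squares over numerators; a count like Lemma~\ref{pairs} occurs in \S3 of that paper. Proposition~\ref{wavelet} is the usual wavelet criterion \cite{holtch}, \cite{jaffard}. Our random point is modelled on one step of R.~Kaufman's construction \cite{kaufman}, and Fourier decay is used to bound mean values of Weyl sums in \cite{chshp}. The chaining in \S3 is Kolmogorov's. The first part of Lemma~\ref{values} is a weak form of D.~Wan's bound for value sets \cite{wan}, proved by Hermite's power sum argument (cf.\ \cite{turnwald}). The closest relative of \S5 that we know is the theorem of T.~Persson and H.~Reeve \cite{perree}, who bound the dimension of a limsup set using a sequence of measures of bounded energy. That theorem does not allow one to remove the set in (b).

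In \S2 we relate $F$ to a smoothed Weyl sum and see how this sum behaves under translation. In \S3 we bound the oscillation of $F$ in mean square, and \S4 supplies the large values and the spacing of the fractions. Thin sets are introduced in \S5, where (a) and (b) are proved, and \S6 contains (c) and the proof of the theorem. We close with some comments on the exponents.

\section{Local analysis}

We begin with notation for the whole paper. We work on $\T=\R/\Z$, where $|\cdot|$ applied to a set is Lebesgue measure, and $\langle x\rangle$ is the distance from $x$ to $\Z$. Conjugating $F$ if necessary, we assume that the leading coefficient $c_0$ of $P$ is positive. We also assume $\beta>0$; the easy case $\beta=0$ is left to the end of \S6. Implied constants depend only on $P$, $\alpha$ and $\beta$, unless a subscript says otherwise.

By Gauss's lemma there is a nonconstant $g\in\Z[X]$ such that $g^{\nu_F}$ divides $P'$ in $\Z[X]$. Let $\mathcal P$ be the set of primes $p\equiv1\pmod k$ such that $p\nmid c_0$ and $g$ has a root modulo $p$. With finitely many exceptions, the primes that split completely in the splitting field of $(X^k-1)g(X)$ belong to $\mathcal P$. Hence
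\begin{equation}\label{primes}
\#\big(\mathcal P\cap[M,2M]\big)\gg \frac{M}{\log M}\qquad\text{for large }M.
\end{equation}

The basic parameter is a scale $0<h<h_0$, where $h_0$ is a small constant. We put $N=h^{-1/k}$, we let $p$ denote a prime of $\mathcal P\cap[M,2M]$, and we define $M$ and $q$ by
\[
\begin{cases}
M=h^{-2\beta},\quad q=p&\text{if }\nu_F=1,\\
M=h^{-\beta},\quad\ \, q=p^{\nu_F+1}&\text{if }\nu_F>1.
\end{cases}
\]
In both cases, recalling that $2k\beta<1$,
\begin{equation}\label{sizes}
Mq\asymp h^{-D}\qquad\text{and}\qquad Nh^{2\beta}\to\infty\quad\text{as }h\to0 .
\end{equation}

Fix a nonnegative $\phi\in C_0^\infty(\R)$, supported in $(0,\infty)$ and equal to $1$ on $[1,2]$. The sums that we study are
\[
S(y)=\sum_{n\ge1}w_ne\big(P(n)y\big)\qquad\text{with}\qquad w_n=\Big(\frac Nn\Big)^{\alpha}\phi\big(hP(n)\big).
\]
They cannot be large near a point where $F$ is regular.

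\begin{proposition}\label{wavelet}
Let $\gamma>0$ and suppose that $|F(x+t)-F(x)|\le C|t|^\gamma$ for all $t\in\R$. Then $S(y)\ll_{C,\gamma}Nh^{\gamma-\rho}$ for $|y-x|\le h$.
\end{proposition}

Our second statement says that, for most $a$, translating $a/q$ by a fixed rational $b/\ell$ essentially multiplies $S$ by the normalized complete sum
\[
\sigma\Big(\frac b\ell\Big)=\frac1\ell\sum_{n=1}^{\ell}e\Big(\frac{bP(n)}{\ell}\Big).
\]

\begin{proposition}\label{translate}
For all integers $b$ and $\ell\ge1$ with $p\nmid\ell$,
\[
\frac1q\sum_{a=1}^q\Big|S\Big(\frac aq+\frac b\ell\Big)-\sigma\Big(\frac b\ell\Big)S\Big(\frac aq\Big)\Big|^2\ll\ell^2N .
\]
\end{proposition}

For the proofs we record three elementary facts. The weights $w_n$ are nonnegative and bounded, they vanish unless $n\asymp N$, and $w_{n+1}-w_n\ll1/N$. Their sums over two residue classes modulo $m$ differ by at most their total variation, which is $O(1)$. Therefore, uniformly in $z$ and $m\ge1$,
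\begin{equation}\label{class}
\sum_{n\equiv z\ (m)}w_n=\frac Wm+O(1),\qquad\text{where}\quad W=\sum_nw_n\asymp N .
\end{equation}
Next, Parseval's identity modulo $q$ gives, for any finite sequence $c_n$,
\begin{equation}\label{parseval}
\frac1q\sum_{a=1}^q\Big|\sum_nc_ne\Big(\frac{aP(n)}q\Big)\Big|^2=\sum_{v=1}^q\Big|\sum_{P(n)\equiv v\ (q)}c_n\Big|^2 .
\end{equation}
The third fact describes the range of the inner sum on the right.

\begin{lemma}\label{fibres}
Let $G\in\Z[X]$ have degree at most $k$ and let $m\ge0$. The solutions of $G(n)\equiv0\pmod{p^m}$ form a disjoint union of at most $k^m$ residue classes whose moduli are powers of $p$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $G\in p\Z[X]$, apply the case $m-1$ to $G/p$. Otherwise $G$ has at most $k$ roots $z$ modulo $p$, and for each of them we apply the case $m-1$ to $G(z+pX)/p\in\Z[X]$.
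\end{proof}

\begin{proof}[Proof of Proposition~\ref{wavelet}]
The Fourier transform $\widehat\phi$ is a Schwartz function with $\int\widehat\phi(u)e(tu)\,du=\phi(t)$. In particular $\int\widehat\phi=0$. Integrating term by term,
\[
N^{-\alpha}S(y)=\int_{\R}\big(F(y+hu)-F(x)\big)\widehat\phi(u)\,du .
\]
The integrand is at most $Ch^\gamma(1+|u|)^\gamma|\widehat\phi(u)|$ in absolute value, and $N^\alpha=Nh^{-\rho}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{translate}]
The function $\chi(n)=e\big(bP(n)/\ell\big)-\sigma(b/\ell)$ is bounded by $2$, has period $\ell$ and has mean zero. By the Chinese remainder theorem and \eqref{class}, for every $z$ and $i\ge0$,
\[
\sum_{n\equiv z\ (p^i)}w_n\chi(n)=\sum_{m=1}^{\ell}\chi(m)\Big(\frac{W}{\ell p^i}+O(1)\Big)\ll\ell .
\]
The quantity to be estimated is \eqref{parseval} with $c_n=w_n\chi(n)$. By Lemma~\ref{fibres} each inner sum on the right is $O(\ell)$, and only $O(N)$ of them contain a nonzero term.
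\end{proof}

\section{Average oscillation}

We average with respect to the random point
\[
\xi_h=\frac aq+hu\in\T .
\]
Here $p$ is chosen uniformly in $\mathcal P\cap[M,2M]$, then $a$ uniformly in $\{1,\dots,q\}$, and $u$ is independent and uniform in $[0,1]$. Note that $\xi_h$ has a density. Write $\osc(x,\delta)$ for the diameter of $F\big([x-\delta,x+\delta]\big)$, a continuous function of $x$. A single estimate covers all scales $\delta$, whether larger or smaller than $h$.

\begin{proposition}\label{osc}
Uniformly in $h$, $t\in\R$ and $\delta>0$,
\[
\E\big(\osc(\xi_h+t,\delta)^2\big)\ll\delta^{2H}.
\]
\end{proposition}

It rests on a count of congruent values of $P$ and the resulting mean value estimate.

\begin{lemma}\label{pairs}
For $1\le\Delta\le L$, the number of pairs $1\le n,m\le L$ with $|n-m|\le\Delta$ and $P(n)\equiv P(m)\pmod q$ is $O(L+L\Delta h^{2\beta})$.
\end{lemma}

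\begin{proof}
If $\nu_F=1$, each $m$ confines $n$ to at most $k$ classes modulo $p$. This gives $O\big(L(1+\Delta/p)\big)$ pairs, and $p^{-1}\le h^{2\beta}$.

If $\nu_F>1$, then $p^{-2}\le h^{2\beta}$. Since $P'$ has fewer than $k$ roots modulo $p$, there are $O\big((1+L/p)(1+\Delta/p)\big)$ pairs such that $p$ divides both $P'(n)$ and $P'(m)$. For the others we may assume $p\nmid P'(n)$ by symmetry. By Hensel's lemma each $m$ then confines $n$ to at most $k$ classes modulo $p^2$, which gives $O\big(L(1+\Delta/p^2)\big)$ pairs.
\end{proof}

\begin{lemma}\label{mean}
Uniformly in $h$, $L\ge1$ and $|c_n|\le1$,
\[
\E\Big|\sum_{L\le n<2L}c_ne\big(P(n)\xi_h\big)\Big|^2\ll L^{2-2k\beta}.
\]
\end{lemma}

\begin{proof}
We prove the bound with $p$ fixed. For an integer $d\ne0$, the mean of $e(d\xi_h)$ vanishes unless $q\mid d$, and in that case its absolute value is at most
\[
\min\big(1,(h|d|)^{-1}\big)\le\min\big(1,(h|d|)^{-2\beta}\big).
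\]
We may assume that $L$ is large, so that $|P(n)-P(m)|\gg L^{k-1}|n-m|$ in the range of summation. Expand the square and group the nondiagonal terms according to $\Delta/2<|n-m|\le\Delta$, with $\Delta=1,2,4,\dots$ up to $2L$. By Lemma~\ref{pairs} the mean is
\begin{align*}
&\ll L+\sum_{\Delta}\big(L+L\Delta h^{2\beta}\big)\min\big(1,(hL^{k-1}\Delta)^{-2\beta}\big)\\
&\ll L\log L+L^{1-2(k-1)\beta}\sum_\Delta\Delta^{1-2\beta}\ll L^{2-2k\beta},
\end{align*}
because $2k\beta<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{osc}]
Write $\|Y\|=(\E|Y|^2)^{1/2}$. In the series for $F(\xi_h+t_1)-F(\xi_h+t_2)$, the coefficient of $e(P(n)\xi_h)$ is $O\big(n^{-\alpha}\min(1,n^k|t_1-t_2|)\big)$. We apply Lemma~\ref{mean} to each dyadic block. As $1-\alpha-k\beta=-kH$ and $0<H<1$,
\[
\|F(\xi_h+t_1)-F(\xi_h+t_2)\|\ll\sum_{L=2^j\ge1}L^{-kH}\min\big(1,L^k|t_1-t_2|\big)\ll|t_1-t_2|^H .
\]

For $i\ge0$, divide $[t-\delta,t+\delta]$ into $2^i$ equal parts, and let $A_i$ be the largest absolute increment of $F(\xi_h+\cdot)$ between consecutive division points. Bounding $A_i^2$ by the sum of the $2^i$ squared increments, we get $\|A_i\|\ll2^{i/2}(2^{-i}\delta)^H$. Any division point is reached from $t-\delta$ with at most one step of each generation, so by continuity
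\[
\osc(\xi_h+t,\delta)\le2\sum_{i\ge0}A_i .
\]
The norms add up to $O(\delta^H)$ since $H>1/2$.
\end{proof}

\section{Arithmetic lemmata}

The sums $\sigma(b/p)$ with $p\nmid b$ vanish when $P$ permutes $\F_p$. The condition $p\equiv1\pmod k$ keeps $P$ far from doing so. Let $r(v)$ be the number of solutions of $P(n)=v$ in $\F_p$.

\begin{lemma}\label{values}
For any $p\in\mathcal P$, we have $r(v)\ne1$ for at least $p/k$ elements $v\in\F_p$. Moreover $\sigma(b/p)\ne0$ for every integer $b$.
\end{lemma}

\begin{proof}
Put $d=(p-1)/k$. If $r(v)\neq1$ for at most $d$ values of $v$, some monic $G\in\F_p[X]$ of degree $d$ vanishes at all of them. Then, in $\F_p$,
\[
\sum_nG\big(P(n)\big)=\sum_vr(v)G(v)=\sum_vG(v).
\]
The power sum $\sum_{x\in\F_p}x^i$ is $0$ for $0\le i<p-1$ and $-1$ for $i=p-1$. Thus the right side is $0$ and the left side is $-c_0^d\ne0$. This contradiction shows that there are at least $d+1\ge p/k$ such values.

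If $p\mid b$ then $\sigma(b/p)=1$. Otherwise $e(b/p)$ has minimal polynomial $1+X+\dots+X^{p-1}$. Hence $\sum_vr(v)e(bv/p)=0$ would force all the $r(v)$ to be equal, and so equal to $1$.
\end{proof}

We now show that $S(a/q)$ is large for a positive proportion of the numerators. Nothing is claimed about their distribution.

\begin{lemma}\label{large}
There is a constant $c>0$ such that, for $h$ small enough and every $p\in\mathcal P\cap[M,2M]$, we have $|S(a/q)|\ge cNh^\beta$ for at least $cq$ values $1\le a\le q$.
\end{lemma}

\begin{proof}
Suppose first that $\nu_F=1$. By Parseval's identity and Lemma~\ref{values},
\[
\sum_{a=1}^{p-1}|\sigma(a/p)|^2=\frac1p\sum_v\big(r(v)-1\big)^2\ge\frac1k .
\]
By Weil's bound no term on the left exceeds $k^2/p$, so at least $p/(2k^3)$ of them are $\ge1/(2kp)$. For these $a$ we have $|W\sigma(a/p)|\gg Nh^\beta$. On the other hand, Parseval's identity and \eqref{class} give
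\[
\frac1p\sum_{a=1}^p\big|S(a/p)-W\sigma(a/p)\big|^2=\sum_v\Big|\sum_{P(n)\equiv v\ (p)}w_n-\frac{r(v)W}p\Big|^2\ll p .
\]
By \eqref{sizes}, $p\asymp h^{-2\beta}=o(N^2h^{2\beta})$, and Chebyshev's inequality finishes this case.

Suppose now that $\nu_F>1$, and let $z$ be a root of $g$ modulo $p$. Then $g(z+pX)\in p\Z[X]$, so the derivative $pP'(z+pX)$ of $P(z+pX)$ lies in $q\Z[X]$. As $p>k$, it follows that $P(n)\equiv P(z)\pmod q$ whenever $n\equiv z\pmod p$. Since the weights are nonnegative,
\begin{align*}
\frac1q\sum_{a=1}^q|S(a/q)|&\ge\frac1q\sum_{a=1}^qS(a/q)\,e\Big(-\frac{aP(z)}q\Big)\\
&=\sum_{P(n)\equiv P(z)\ (q)}w_n\ge\frac Wp+O(1)\gg Nh^\beta .
\end{align*}
By \eqref{parseval} and Lemma~\ref{pairs} with $\Delta=L\asymp N$, the mean square of $S(a/q)$ is $\ll N+N^2h^{2\beta}\ll N^2h^{2\beta}$. The values of $|S(a/q)|$ exceeding half their mean carry at least half of their sum. By the Cauchy--Schwarz inequality there are $\gg q$ of them.
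\end{proof}

The spacing of the fractions is only needed on average, and then it reduces to the Chinese remainder theorem.

\begin{lemma}\label{spacing}
Let $\xi_h'$ be an independent copy of $\xi_h$ and let $0<s<D$. Uniformly in $h$ and $0<\delta\le1$,
\[
\Pr\big(\langle\xi_h-\xi_h'\rangle\le\delta\big)\ll_s\delta^s .
\]
\end{lemma}

\begin{proof}
Write $\xi_h'=a'/q'+hu'$ and fix $p$ and $p'$. Then $a/q-a'/q'$ is uniformly distributed over the multiples of $1/Q$ in $\T$, where $Q=qq'$ if $p\ne p'$ and $Q=q$ otherwise. The event requires $\langle a/q-a'/q'\rangle\le\delta+h$. Once $a$, $a'$ and $u'$ are also fixed, it confines $u$ to a set of measure $O(\min(1,\delta/h))$. Its probability given $p$ and $p'$ is therefore
\[
\ll\big(\delta+h+Q^{-1}\big)\min(1,\delta/h)\ll\delta+Q^{-1}(\delta/h)^s .
\]
By \eqref{primes}, $\Pr(p=p')\ll M^{-1}\log M$. Since $q'\ge M$, \eqref{sizes} gives $\E\,Q^{-1}\ll h^D\log M\ll_sh^s$.
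\end{proof}

\section{Some thin sets}

For a finite union of intervals $E\subset\T$, define
\[
\kappa(E)=\sup_{0<h<h_0}\ \sup_{t\in\T}\ \Pr(\xi_h+t\in E).
\]
Integrating in $t$ shows that $|E|\le\kappa(E)$. We call $Z\subset\T$ \emph{thin} if there are finite unions of intervals $E_1,E_2,\dots$ with $\sum\kappa(E_i)<\infty$ such that each point of $Z$ belongs to infinitely many $E_i$. As $\kappa$ is subadditive, the union of two thin sets is thin.

The first two lemmas are statements (a) and (b) of the introduction. Dyadic intervals are taken to be half-open.

\begin{lemma}\label{thin1}
If $Z$ is empty or $\dim_HZ<D$, then $Z$ is thin.
\end{lemma}

\begin{proof}
Choose $0<s'<s<D$ such that $Z$ has $s'$-dimensional Hausdorff measure zero. For each $m\ge1$, cover $Z$ by dyadic intervals $J$ with $\sum|J|^{s'}<2^{-m}$. Let $\mathcal J_i$ be the set of intervals of length $2^{-i}$ occurring in some of these covers, and let $E_i$ be their union. Then $\#\mathcal J_i\le2^{is'}$, and each point of $Z$ is in infinitely many $E_i$. By the Cauchy--Schwarz inequality and Lemma~\ref{spacing},
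\begin{align*}
\Pr(\xi_h+t\in E_i)^2&\le2^{is'}\sum_{J\in\mathcal J_i}\Pr(\xi_h+t\in J)^2\\
&\le2^{is'}\Pr\big(\langle\xi_h-\xi_h'\rangle\le2^{-i}\big)\ll_s2^{-i(s-s')} .
\end{align*}
Hence $\sum\kappa(E_i)$ converges.
\end{proof}

\begin{lemma}\label{thin2}
The set $\{x:\beta_F(x)<H\}$ is thin.
\end{lemma}

\begin{proof}
Let $E_i$ be the union of the dyadic intervals of length $2^{-i}$ containing a point $x$ with $\osc(x,2^{-i})>i2^{-iH}$. Every $y\in E_i$ satisfies $\osc(y,2^{1-i})>i2^{-iH}$, so Proposition~\ref{osc} and Chebyshev's inequality give $\kappa(E_i)\ll i^{-2}$. If $x$ is in only finitely many $E_i$, then $\osc(x,2^{-i})\le i2^{-iH}$ for all large $i$, and therefore $\beta_F(x)\ge H$.
\end{proof}

The next lemma, a Baire-type statement, takes the place of the Cantor set construction.

\begin{lemma}\label{baire}
Let $U_1,U_2,\ldots\subset\T$ be open and let $\theta>0$. Suppose that for each $j$ there are arbitrarily large integers $\ell$ such that, for some $h=h(j,\ell)<h_0$,
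\begin{equation}\label{coset}
\Pr\big(\xi_h+b/\ell\in U_j\text{ for every }b\in\Z\big)\ge\theta .
\end{equation}
Then $\bigcap_jU_j$ is not thin.
\end{lemma}

\begin{proof}
Let $E_i$ be finite unions of intervals with $\sum\kappa(E_i)<\infty$. After discarding finitely many of them, we may assume that $K=\T\setminus\bigcup_iE_i$ has positive measure. It is enough to find a point of $K$ lying in every $U_j$. We claim that, for every $j$ and every interval $I$,
\begin{equation}\label{claim}
|K\cap I|>0\quad\Longrightarrow\quad|K\cap I\cap U_j|>0 .
\end{equation}

Let $\lambda=|K\cap I|>0$ and choose $n$ with $\sum_{i>n}\kappa(E_i)<\theta\lambda/2$. The set $B=I\setminus\bigcup_{i\le n}E_i$ is a finite union of intervals and $|B|\ge\lambda$. Hence, if $\ell$ is large enough, for every $x$ at least $\lambda\ell/2$ of the $\ell$ points $x+b/\ell$ lie in $B$. Take such an $\ell$ and an $h$ for which \eqref{coset} holds, and put $Y=\xi_h+b/\ell$, with $b$ uniform in $\{1,\dots,\ell\}$ and independent of $\xi_h$. Conditioning on $\xi_h$ for the first inequality and on $b$ for the last,
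\[
\Pr(Y\in B\cap U_j)\ge\frac{\theta\lambda}2>\sum_{i>n}\kappa(E_i)\ge\Pr\Big(Y\in\bigcup_{i>n}E_i\Big).
\]
Thus $\Pr(Y\in K\cap I\cap U_j)>0$. Since $Y$ has a density, this proves \eqref{claim}.

Now let $I_0=\T$, and suppose that $I_{j-1}$ is a closed interval with $|K\cap I_{j-1}|>0$. The boundaries of $I_{j-1}$ and $E_j$ are finite, so by \eqref{claim} the open set
\[
\big(\operatorname{int}I_{j-1}\cap U_j\big)\setminus\overline{E_j}
\]
meets $K$ in a set of positive measure. Being a countable union of closed intervals, it contains a closed interval $I_j$ with $|K\cap I_j|>0$. A point common to the nested intervals $I_j$ belongs to every $U_j$ and to no $E_j$.
\end{proof}

\section{Proof of the main theorem}

It remains to establish statement (c).

\begin{proposition}\label{notthin}
The set $\{x:\beta_F(x)\le H\}$ is not thin.
\end{proposition}

\begin{proof}
Consider the open sets
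\[
U_j=\big\{x\in\T\;:\;|F(x+t)-F(x)|>j|t|^{H+1/j}\text{ for some }t\in\R\big\}.
\]
If $\beta_F(x)>H$ then, as $H<1$ and $F$ is bounded, $F(x+t)-F(x)\ll_x\min(1,|t|^\gamma)$ for some $\gamma>H$, and $x\notin U_j$ for large $j$. Hence $\beta_F\le H$ on $\bigcap U_j$. We shall verify the hypothesis of Lemma~\ref{baire} with $\theta=c/2$, where $c$ is the constant of Lemma~\ref{large}.

Fix $j$ and any prime $\ell\in\mathcal P$. By Lemma~\ref{values}, $\eta=\min_b|\sigma(b/\ell)|$ is positive. Let $h$ be so small that $M>\ell$, and let $p\in\mathcal P\cap[M,2M]$. By Proposition~\ref{translate} and Chebyshev's inequality, the proportion of $1\le a\le q$ such that
\[
\Big|S\Big(\frac aq+\frac b\ell\Big)-\sigma\Big(\frac b\ell\Big)S\Big(\frac aq\Big)\Big|>\frac{c\eta}2Nh^\beta\qquad\text{for some }b
\]
is $O\big(\ell^3\eta^{-2}N^{-1}h^{-2\beta}\big)$. By \eqref{sizes} this is less than $c/2$ for small $h$. Lemma~\ref{large} then leaves at least $cq/2$ values of $a$ with
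\begin{equation}\label{good}
\Big|S\Big(\frac aq+\frac b\ell\Big)\Big|\ge\frac{c\eta}2Nh^\beta\qquad\text{for every }b .
\end{equation}
If a point $a/q+b/\ell+hu$ with $0\le u\le1$ is not in $U_j$, Proposition~\ref{wavelet} gives $S(a/q+b/\ell)\ll_jNh^{\beta+1/j}$. This is incompatible with \eqref{good} once $h$ is small in terms of $j$ and $\ell$. So for each of these values of $a$, all such points lie in $U_j$. As this holds for every $p$, we obtain \eqref{coset} with $\theta=c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta>0$ and $Z=\{x:\beta_F(x)=H\}$. If $Z$ were empty or had dimension less than $D$, then
\[
\{x:\beta_F(x)\le H\}=Z\cup\{x:\beta_F(x)<H\}
\]
would be thin by Lemmas~\ref{thin1} and~\ref{thin2}. This contradicts Proposition~\ref{notthin}.

For $\beta=0$ we only need a point with exponent $\rho$, and $x=0$ is one. Indeed,
\[
F(t)-F(0)\ll\sum_nn^{-\alpha}\min(1,n^k|t|)\ll|t|^\rho ,
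\]
so $\beta_F(0)\ge\rho$. If the inequality were strict, Proposition~\ref{wavelet}, which does not involve $\beta$, would give $S(0)=o(N)$. But $S(0)=W\asymp N$.
\end{proof}

\section{Heuristics and limitations}

These comments are not needed for the proof. The exponents $D$ and $2\beta$ measure different features of the fractions $a/q$. Up to a logarithm there are $h^{-D}$ fractions, and this determines the dimension. Two random integers give congruent values of $P$ modulo $q$ with probability about $h^{2\beta}$, and this determines the H\"older exponent. That one quantity governs both Lemma~\ref{mean} and Lemma~\ref{large}, which explains why the bounds on $\beta_F$ from above and from below match. For $q=p^{\nu_F+1}$ the probability is about $p^{-2}$ whatever the multiplicity, while the number of fractions grows with it. This is the source of the dependence on $\nu_0$.

The range of $\alpha$ was used only through $\alpha>1$ and $1/2<H<1$, so the theorem holds under these conditions for every $k\ge2$ and $0\le\beta<1/(2k)$. The restriction $H>1/2$ comes from the chaining, and $H<1$ from working with first differences. Our argument says nothing about upper bounds for $d_F$. For those, and for the conjectured shape of the spectrum, we refer to Theorem~1.2 and \S7 of \cite{chaubi}.

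\end{document}
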